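\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fN}{\mathfrak{N}}
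\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Hst}{H_{\mathrm{st}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{\bfseries Stable twisted cohomology of the mapping class groups in all Schur functors of the unit tangent bundle homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tH$ be the first rational homology of the unit tangent bundle of a surface with one boundary component. We compute the stable cohomology of the mapping class groups with coefficients in every Schur functor of $\tH$, and in its tensor product with every Schur functor of the dual, as a module over the algebra of Mumford-Morita-Miller classes. The answer, including cup products, is the cohomology of an abelian Lie algebra, which Kostant's theorem evaluates. Kawazumi and Souli\'e had treated $\tH$ and $\Lambda^2\tH$, and partly the higher exterior powers. We also give a necessary and sufficient condition for these modules to be free, and we extend the computation for $\tH$ itself to every prime characteristic, where freeness holds only at the prime $2$.
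\end{abstract}

\section*{Introduction}

Let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g$ with one boundary circle, and let $\Gamma_{g,1}$ be its mapping class group. This group acts on $H=H_1(\Sigma_{g,1};\bQ)$ and on the homology $\tH=H_1(UT\Sigma_{g,1};\bQ)$ of the unit tangent bundle. Kawazumi and Souli\'e \cite{KS1} computed the stable cohomology $\Hst^*(\tH)$ of the groups $\Gamma_{g,1}$ with coefficients in $\tH$, and found that it is not free over the stable cohomology with constant coefficients. This paper extends their computation to all Schur functors of $\tH$ and its dual (Theorems~\ref{A}--\ref{D}) and, for $\tH$ itself, to all prime fields (Theorem~\ref{E}).

\paragraph*{Background on stable cohomology.}
Homological stability for mapping class groups is due to Harer \cite{Har} for constant coefficients, and to Ivanov \cite{Iva} for polynomial coefficient systems; see also \cite{RWW}. By the theorem of Madsen and Weiss \cite{MW},
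\[
A:=\Hst^*(\bQ)=\bQ[e_1,e_2,\ldots]=\Sym(\cE),\qquad \cE=\textstyle\bigoplus_{i\geq1}\bQ e_i,
\]
where $e_i$ is the Mumford-Morita-Miller class of degree $2i$. Looijenga \cite{Loo} determined the stable cohomology with symplectic coefficients for closed surfaces. Kawazumi \cite{Kaw98,Kaw08} introduced twisted Mumford-Morita-Miller classes and built from them an $A$-basis of $\Hst^*(H^{\otimes n})$; other approaches are in \cite[Appendix~B]{RW} and \cite[\S3]{KRW}.

\paragraph*{The unit tangent bundle homology representations.}
The representation $\tH$, studied by Trapp \cite{Tra}, is an extension of $H$ by the line spanned by the class $\theta$ of the fibre. Theorem~B of \cite{KS1} states that $\Hst^*(\tH)$ is the sum of the trivial module $\bQ\theta$ and of the module generated by classes $M_{i,j}$, $i<j$, subject to
\begin{equation}\label{eq:KS}
e_iM_{j,k}-e_jM_{i,k}+e_kM_{i,j}=0\qquad(i<j<k).
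\end{equation}
Two further problems are proposed there: exterior powers, and coefficients in $\bF_p$.

The strongest later results known to us are in the sequel \cite{KS2}. It computes $\Hst^*(\Lambda^d\tH^\vee)$ for all $d$, and expresses $\Hst^*(\Lambda^d\tH)$ through the kernel and cokernel of a derivation. From this it determines $\Hst^*(\Lambda^2\tH)$, proves that $\Hst^*(\Lambda^d\tH)$ is free for no other $d\geq1$, describes a localisation, and computes the torsion submodule and the $\Tor$-groups for $d\leq5$. The full module for $d\geq3$ is left open, and \cite{Kaw26} still lists covariant coefficients in general as an unsolved problem.

\paragraph*{Results.}
We write $\Sch_\lambda$ for the Schur functor of a partition $\lambda$, $\lambda'$ for the conjugate partition and $\ell(\lambda)$ for the number of rows. For a partition $\beta$ and a vector space $U$ of dimension at least $\beta_1$, put
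\[
M^b_\beta=\Hom_{\GL(U)}\Bigl(\Sch_{\beta'}U,\ \Sym^b\bigl(\textstyle\bigoplus_{n\geq2}\Sym^nU\bigr)\Bigr),\qquad M_\beta=\bigoplus_{b\geq0}M^b_\beta .
\]
The dimension of $M_\beta^b$ is the plethysm coefficient $\langle s_{\beta'},h_b[h_2+h_3+\cdots]\rangle$, and it vanishes for $2b>|\beta|$. Padding $\lambda$ with zeros, define for each $k\geq0$ the partition
\[
\lambda^{[k]}=(\lambda_1+1,\ldots,\lambda_k+1,\lambda_{k+2},\lambda_{k+3},\ldots).
\]

\begin{athm}[Theorems~\ref{thm:computation} and \ref{thm:presentation}]\label{A}
For every partition $\lambda$,
\[
\Hst^i(\Sch_\lambda\tH)\cong\bigoplus_{\substack{k,b\geq0\\ |\lambda|+2k-\lambda_{k+1}-2b=i}}M^b_{\lambda^{[k]}}.
\]
The class $e_j$ maps the summand $(k,b)$ to the summand $(k+j+1,b+1)$, by an explicit projection if $\lambda_{k+1}=\lambda_{k+j+2}$ and by zero otherwise. Thus $\Hst^*(\Sch_\lambda\tH)=\fT_\lambda\oplus\fF_\lambda$ as an $A$-module, where:
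\begin{itemize}
\item $\fT_\lambda=\bigoplus_{k<\ell(\lambda)}M_{\lambda^{[k]}}$ is the torsion submodule, and is finite-dimensional;
\item $\fF_\lambda=\bigoplus_{k\geq\ell(\lambda)}M_{\lambda^{[k]}}$ has a presentation by fillings of Young diagrams and exchange relations.
\end{itemize}
\end{athm}

For $\lambda=(1)$ the exchange relations are exactly \eqref{eq:KS}. Theorem~\ref{A} comes from a description of the cup product algebra, which also allows dual factors. Let $V$ and $Y$ be finite-dimensional vector spaces, and set
\begin{equation}\label{eq:W}
U=\bQ x_0\oplus V,\qquad W=\bigoplus_{\substack{i+j\geq2\\(i,j)\neq(1,1)}}\Sym^iU\otimes\Sym^jY,\qquad \fn=\Hom(V,\bQ x_0)\subset\mathfrak{gl}(U).
\end{equation}

\begin{athm}[Theorem~\ref{thm:model}]\label{B}
There is a $\GL(V)\times\GL(Y)$-equivariant isomorphism of $A$-algebras
\[
\Hst^*\bigl(\Lambda^*(V\otimes\tH\oplus Y\otimes\tH^\vee)\bigr)\cong H^*(\fn;\Sym W)\otimes\Sym(V\otimes Y),
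\]
under which $e_j$ corresponds to $x_0^{j+1}\in W$.
\end{athm}

The resulting formula for $\Sch_\lambda\tH\otimes\Sch_\nu\tH^\vee$ is given by \eqref{eq:mixed} and Theorem~\ref{thm:computation}. When $\dim V=1$ and $Y=0$, the action of $\fn$ is, up to normalisation, the derivation of \cite{KS2}. The new point is that it extends to an action of $\GL(U)$, which mixes the Euler class with the twisted classes. This is what makes Kostant's theorem applicable.

Let $c_b(u,v)$ be the number of multisets of $b$ pairs $(i,j)\in\bN^2$, each with $i+j\geq2$, whose sum is $(u,v)$.

\begin{athm}[\S\ref{ss:presentation}]\label{C}
The classes of $\Hst^i(\Lambda^d\tH)$ with $i\equiv d\pmod2$, for all $d\geq0$, form the algebra of seminvariants of a sequence of generic binary forms of degrees $2,3,4,\ldots$. Moreover,
\[
\dim\Hst^i(\Lambda^d\tH)=
\begin{cases}
\sum_{k\geq d}\bigl(c_b(k,d)-c_b(k+1,d-1)\bigr),\ \ b=k+\frac{d-i}{2},&\text{if }i\equiv d,\\[1ex]
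\sum_{k=0}^{d-1}\bigl(c_b(d-1,k)-c_b(d,k-1)\bigr),\ \ b=k+\frac{d-1-i}{2},&\text{if }i\not\equiv d.
\end{cases}
\]
For $d\geq1$, the module $\Hst^*(\Sym^d\tH)$ is the sum of $\bQ\theta^d$ and of the cokernel of the Koszul differential $A\otimes\Lambda^{d+2}\cE\to A\otimes\Lambda^{d+1}\cE$. Hence $\Tor^A_j(\bQ,\Hst^*(\Sym^d\tH))\cong\Lambda^j\cE\oplus\Lambda^{j+d+1}\cE$.
\end{athm}

\begin{athm}[\S\ref{ss:freeness}]\label{D}
The $A$-module $\Hst^*(\Sch_\lambda\tH)$ is free if and only if $M_{\lambda^{[k]}}=0$ for all $k<\ell(\lambda)$. Otherwise $\Tor_j^A(\bQ,\fT_\lambda)$ and $\Tor_j^A(\bQ,\fF_\lambda)$ are non-zero for every $j\geq0$. In particular:
\begin{enumerate}
\item if $\ell(\lambda)=1$ it is never free, and if $\ell(\lambda)=2$ it is always free;
\item if $\ell(\lambda)=3$, it is free if and only if $\lambda_1>\lambda_2>\lambda_3$;
\item if $\ell(\lambda)=4$, it is free if and only if $\lambda_4\geq2$ or $\lambda_1>\lambda_2>\lambda_3$;
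\item for a hook $\lambda=(a,1^n)$ with $a\geq1$, it is free if and only if $n=1$.
\end{enumerate}
Furthermore, $\Hst^*(\tH^{\otimes n}\otimes(\tH^\vee)^{\otimes n'})$ is free if and only if $n=0$ or $n=n'=1$.
\end{athm}

Finally, let $p$ be a prime, let $A_p=\Hst^*(\bF_p)$ be the algebra studied by Galatius \cite{Gal}, and put $I_p=\{i\geq1;\ p\nmid i\text{ and }(p-1)\nmid(i+1)\}$.

\begin{athm}[\S\ref{ss:modp}]\label{E}
There is an isomorphism of graded $A_p$-modules
\[
\Hst^*(\tH_{\bF_p})\cong\bigl(A_p/(e_i;\,i\in I_p)\bigr)\theta\ \oplus\ \fM_p\ \oplus\bigoplus_{j\geq1,\ j\notin I_p}A_p\,n_j .
\]
Here $n_j$ is a free generator of degree $2j-1$. The module $\fM_p$ has generators $M_{i,j}$ of degree $2(i+j)-1$, for $i<j$ in $I_p$, and relations \eqref{eq:KS} with indices in $I_p$. The module $\Hst^*(\tH_{\bF_p})$ is free if and only if $p=2$.
\end{athm}

\paragraph*{Perspectives.}
We do not obtain a closed formula for the individual $\Tor$-groups for general $\lambda$, nor a computation over $\bZ$. The criterion of Theorem~\ref{D} depends on the vanishing of plethysm coefficients. This cannot be avoided: by Proposition~\ref{prop:universal}, every $M_\beta$ occurs as some $\fT_\lambda$. A closely related positivity problem, which appears to be hard, is discussed in \cite[\S4]{NPPS}.

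\paragraph*{Outline.}
The topological input is collected in \S\ref{s:1}. In \S\ref{s:2} we construct a cochain model and prove Theorem~\ref{B}. The remaining theorems are proved in \S\ref{s:3}.

\paragraph*{Conventions and notations.}
Unlike in \cite{KS1}, $H$ and $\tH$ are rational unless a subscript names another ring. A class or form of cohomological degree $i$ with coefficients in a $d$th exterior power has \emph{coefficient degree} $d$ and \emph{total degree} $i+d$. Products obey the sign rule for the total degree. The Cauchy formulas, Pieri's rule and the decomposition of $\Sym(\Sym^2U)$ are used as in \cite[Chapter~I]{Mac}.

\section{Representations and cohomological structures}\label{s:1}

We fix $g\geq2$ and write $\Sigma=\Sigma_{g,1}$ and $\Gamma=\Gamma_{g,1}$.

\subsection{The unit tangent bundle homology representations}

The projection $\varpi\colon UT\Sigma\to\Sigma$ and Poincar\'e duality $H^\vee\cong H$ give exact sequences of $\Gamma$-modules
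\begin{equation}\label{eq:ses}
0\to\bZ\theta\to\tH_\bZ\xrightarrow{\varpi_*}H_\bZ\to0,\qquad 0\to H\to\tH^\vee\to\bQ\to0 .
\end{equation}
The class of the second sequence is, up to sign, the class $m_{1,1}\in H^1(\Gamma;H)$ recalled below; see \cite[\S1.2, \S2.2.1]{KS1}.

The inclusion $\tH_\bZ(g)\to\tH_\bZ(g+1)$ has a canonical $\Gamma_{g,1}$-equivariant retraction, which fixes $\theta$ and covers the projection $H_\bZ(g+1)\to H_\bZ(g)$; see \cite[\S2.2.2]{KS1}. We stabilise $\tH$ by this retraction and $\tH^\vee$ by restriction. For a coefficient system $N$ built from them, $\Hst^i(N)$ is the resulting inverse limit of the groups $H^i(\Gamma_{g,1};N(g))$.

\subsection{Twisted Mumford-Morita-Miller classes}

Let $\pi\colon E\to B$ be the universal $\Sigma$-bundle with trivialised boundary $\partial E=B\times\partial\Sigma$. The base is a $K(\Gamma,1)$. For a space $X$ over $B$, let $\hat X$ be the induced $\Gamma$-cover. The complex $C_*(\hat B)$ is a free resolution of $\bZ$, and the homology of $(\hat E,\partial\hat E)$ is $\bZ$ in degree $2$ and zero above. The comparison theorem for resolutions therefore gives a $\Gamma$-equivariant chain map $C_*(\hat B)\to C_{*+2}(\hat E,\partial\hat E)$ sending a point to a relative fundamental cycle of $\Sigma$. Its transpose
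\begin{equation}\label{eq:gysin}
\pi_!\colon C^*(E,\partial E;N)\to C^{*-2}(B;N)
\end{equation}
is natural in the $\Gamma$-module $N$ and induces the Gysin map.

The Serre spectral sequence gives $H^1(E,\partial E;H_\bZ)=\Hom_\Gamma(H_1(\Sigma,\partial\Sigma),H_\bZ)$. Let $\omega$ be the class of the inverse of the isomorphism $H_\bZ\to H_1(\Sigma,\partial\Sigma)$. Let $e\in H^2(E,\partial E;\bZ)$ be a lift of the Euler class of the vertical tangent bundle. The kernel of $H^*(E,\partial E)\to H^*(E)$ annihilates all relative classes. Hence, for $i+j\geq2$, the twisted Mumford-Morita-Miller class $\pi_!(e^i\omega^{\otimes j})$ of \cite{Kaw98} does not depend on the lift. These classes are compatible with stabilisation. We have $e_i=\pi_!(e^{i+1})$, and we put $m_{i,1}=\pi_!(e^i\omega)$.

\begin{thm}[{\cite[Th.~1.B]{Kaw08}}]\label{thm:Kaw}
The $\Hst^*(\bZ)$-module $\Hst^*(H_\bZ^{\otimes n})$ is free. A basis is indexed by the partitions of $\{1,\ldots,n\}$ into blocks $S$ carrying weights $i_S\geq0$ with $i_S+|S|\geq2$. The corresponding basis element is the product of the classes $\pi_!(e^{i_S}\omega^{\otimes S})$.
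\end{thm}

The group $H^i(\Gamma;H^{\otimes n})$ is stable for $g\geq2i+2n+3$, by \cite[Th.~5.26]{RWW} as recalled in \cite[\S2.2.1]{KS1}.

Let $Z$ be a finite-dimensional vector space and let $f\in\Sym^n(\bQ x_0\oplus Z)$ with $n\geq2$. Substitute $e$ for $x_0$, and the class $z\otimes\omega\in H^1(E,\partial E;Z\otimes H)$ for each $z\in Z$. These classes have total degree $2$, so they commute. Applying $\pi_!$ gives a class $m(f)\in H^*(\Gamma;\Lambda^*(Z\otimes H))$ of total degree $2n-2$. We write $[f]$ for $f$ regarded as a generator of a symmetric algebra.

\begin{coro}\label{cor:Kaw}
The algebra map
\[
\Sym\Bigl(\bigoplus_{n\geq2}\Sym^n(\bQ x_0\oplus Z)\Bigr)\to H^*(\Gamma;\Lambda^*(Z\otimes H)),\qquad[f]\mapsto m(f),
\]
is bijective in cohomological degree $i$ and coefficient degree $d$ whenever $g\geq2i+2d+3$.
\end{coro}

\begin{proof}
In coefficient degree $d$, this is a natural transformation between homogeneous polynomial functors of $Z$ of degree $d$. It suffices to check it on the multilinear part for $Z=\bQ^d$. There the target is $H^*(\Gamma;H^{\otimes d})$. The monomial basis of the source is sent, up to signs, to the products of a monomial in the $e_j$ with a basis element of Theorem~\ref{thm:Kaw}. We conclude by the Madsen-Weiss theorem.
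\end{proof}

The next lemma is the only geometric fact about $\tH$ that we need beyond \eqref{eq:ses}. Its last assertion is proved in \cite[\S3.2]{KS1} from the contraction formula of Kawazumi and Morita.

\begin{lem}\label{lem:euler}
Let $\delta$ be the connecting homomorphism of the first sequence in \eqref{eq:ses}. For a suitable orientation of $\theta$, independent of $g$, the class $\delta\omega\in H^2(E,\partial E;\bZ)$ lifts the Euler class. Consequently $\delta m_{i,1}=e_i$.
\end{lem}

\begin{proof}
Represent $\omega$ by a relative cocycle $w$ and lift it to a relative cochain $\hat w$ with values in $\tH_\bZ$. Then $\dd\hat w=\epsilon\theta$, where $\epsilon$ represents $\delta\omega$.

Let $\varpi\colon UE\to E$ be the vertical unit tangent bundle. A unit vector at a point of $\partial\Sigma$ defines a section $B'\subset UE$ over $B$. The Serre spectral sequence over $B$ gives $H^1(UE,B';N)=\Hom_\Gamma(\tH_\bZ,N)$, naturally in $N$. Let $\tilde w$ be a cocycle corresponding to the identity of $\tH_\bZ$. Its projection to $H_\bZ$ and the cocycle $\varpi^*w$ both correspond to $\varpi_*$. After changing $\tilde w$ by a coboundary, we may assume that they are equal.

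Then $\varpi^*\hat w-\tilde w=\alpha\theta$ for an integral cochain $\alpha$. We have $\dd\alpha=\varpi^*\epsilon$, and $\alpha$ takes the value $-1$ on the circle fibre representing $\theta$. So $\epsilon$ represents the transgression of a generator of the cohomology of the fibre, which is the Euler class up to a universal sign. Finally, $\delta m_{i,1}=\pi_!(e^i\,\delta\omega)=e_i$ by the naturality of \eqref{eq:gysin}.
\end{proof}

\section{Cochain framework and tools}\label{s:2}

Filtering the coefficients by means of \eqref{eq:ses} gives a spectral sequence whose first page is known by Corollary~\ref{cor:Kaw}. We construct a multiplicative cochain model, which disposes of both its higher differentials and its extension problems.

\subsection{Polynomial forms and the model}

For a finite-dimensional $\bQ[\Gamma]$-module $N$ and a space $X$ over $B$, let $\Omega(X;N)=(A_{PL}(\hat X)\otimes N)^\Gamma$ be Sullivan's complex of polynomial forms with local coefficients. The relative complex is the kernel of restriction. These complexes are exact functors of $N$, and integration $\int\colon\Omega(X;N)\to C^*(X;N)$ is a natural quasi-isomorphism which respects products in cohomology; see \cite[Chapters~12--14]{Hal}.

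Keep the notation \eqref{eq:W}. Choose bases $x_1,\ldots,x_r$ of $V$ and $y_1,\ldots,y_s$ of $Y$, and put $G=\GL(V)\times\GL(Y)$. All $G$-modules below are sums of polynomial representations, and hence semisimple. Consider the coefficient algebras
\[
\cL_0=\Lambda^*(V\otimes\tH\oplus Y\otimes H)\ \subset\ \cL=\Lambda^*(V\otimes\tH\oplus Y\otimes\tH^\vee).
\]
The $\Gamma$-invariant elements $\theta_a=x_a\otimes\theta$ generate an exterior algebra $\Theta\subset\cL_0$, and $\cL_0/(\theta_1,\ldots,\theta_r)=\Lambda^*((V\oplus Y)\otimes H)$. The complex $\Omega(B;\cL)$ is a commutative differential graded algebra for the total degree.

\begin{defn}
Let $R=\Sym W$, and let $D_a$ be the derivation of $R$ given by $D_a[f]=[x_0\,\partial f/\partial x_a]$. Set
\[
\cK=\Theta\otimes R\otimes\Sym(V\otimes Y),\qquad \dd=\sum_{a=1}^r\theta_aD_a .
\]
The generators $\theta_a$, $[f]$ and $x_a\otimes y_c$ have total degrees $1$, $2\deg f-2$ and $2$. The coefficient degree is the polynomial degree for $G$.
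\end{defn}

The $D_a$ commute and form a basis of $\fn$, so $\Theta\otimes R$ is the Chevalley-Eilenberg complex of $\fn$ with coefficients in $R$. We identify $A$ with the subalgebra of $R$ generated by the elements $e_j=[x_0^{j+1}]$.

The algebra $\Theta\otimes R$ is the free commutative $\Theta$-algebra on the differential graded $\Theta$-module $P=\Theta\otimes W$. We have $P=\bigoplus_{n\geq2}P_n$, according to $n=\deg f$. Each $P_n$ is finite-dimensional. Filtering it by the degree of $f$ in $V$ gives quotients of the form $\Theta\otimes Q$ with zero differential, where $Q$ is a $G$-module. It follows that the complex of $G$-equivariant $\Theta$-linear maps out of $P_n$, or out of $P$, preserves quasi-isomorphisms of the target.

Call a $G$-equivariant $\Theta$-linear chain map $\phi\colon P\to\Omega(B;\cL_0)$ \emph{admissible} if, for every $f\in W$, the reduction of $\phi[f]$ modulo the $\theta_a$ represents $m(f)$. This condition only depends on the $G$-equivariant $\Theta$-linear homotopy class of $\phi$, because $\dd[f]$ lies in $\sum_a\theta_aP$.

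\begin{prop}\label{prop:admissible}
Admissible maps exist.
\end{prop}

\begin{proof}
Represent $\omega$ by a closed form $w\in\Omega^1(E,\partial E;H)$ and lift it to $\hat w\in\Omega^1(E,\partial E;\tH)$. Then $\dd\hat w=\epsilon\theta$ for a closed relative form $\epsilon$, whose class lifts the Euler class by Lemma~\ref{lem:euler}. The forms $X_a=x_a\otimes\hat w$ and $Y_c=y_c\otimes w$ have total degree $2$ in the commutative algebra $\Omega(E,\partial E;\cL_0)$, and
\[
\dd\epsilon=0,\qquad \dd X_a=\theta_a\epsilon,\qquad \dd Y_c=0 .
\]
By the Leibniz rule, $\psi[f]=f(\epsilon,X_1,\ldots,X_r,Y_1,\ldots,Y_s)$ satisfies $\dd\psi[f]=\sum_a\theta_a\psi[x_0\,\partial f/\partial x_a]$. So $\psi$ is a chain map, and we obtain a diagram
\[
P\xrightarrow{\ \psi\ }\Omega(E,\partial E;\cL_0)\xrightarrow{\ \int\ }C^*(E,\partial E;\cL_0)\xrightarrow{\ \pi_!\ }C^*(B;\cL_0)\xleftarrow[\simeq]{\ \int\ }\Omega(B;\cL_0),
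\]
where the composite from $P$ to $C^*(B;\cL_0)$ preserves the total degree. The last three maps are natural in the coefficients. They are therefore $G$-equivariant, and linear for right multiplication by $\Theta$. Hence there is a map $\phi$ such that $\int\circ\,\phi$ is homotopic to $\pi_!\circ\int\circ\,\psi$. Modulo the $\theta_a$, the form $X_a$ becomes $x_a\otimes w$, so $\phi$ is admissible.
\end{proof}

\subsection{Comparison with the stable cohomology}

An admissible map $\phi$ extends to a $G$-equivariant map of differential graded algebras $\Phi\colon\cK\to\Omega(B;\cL)$, by sending $x_a\otimes y_c$ to the $\Gamma$-invariant element
\[
\iota_{a,c}=\sum_k(x_a\otimes h_k)\wedge(y_c\otimes h_k^*),
\]
where $(h_k)$ and $(h_k^*)$ are dual bases of $\tH$ and $\tH^\vee$.

\begin{thm}\label{thm:model}
The map $H^*(\Phi)\colon H^*(\cK)\to H^*(\Gamma_{g,1};\cL)$ is bijective in cohomological degree $i$ and coefficient degree $d$ if $g\geq2i+2d+5$. The maps $H^*(\Phi)$ can be chosen to commute with stabilisation. They then define a $G$-equivariant isomorphism of $A$-algebras $H^*(\cK)\cong\Hst^*(\cL)$.
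\end{thm}

\begin{proof}
\emph{Fixed genus.} Filter $\cL$ multiplicatively using \eqref{eq:ses}, giving weight $1$ to $\theta$, weight $0$ to both copies of $H$, and weight $-1$ to the quotient $\bQ$ of $\tH^\vee$. This decreasing filtration is finite, $\cL_0$ lies in filtration $0$, and
\[
\operatorname{gr}\cL=\Theta\otimes\Lambda^*(\eta_1,\ldots,\eta_s)\otimes\Lambda^*((V\oplus Y)\otimes H),\qquad \eta_c=y_c\otimes1 .
\]
Lift the constant function $1$ to $\eta\in\Omega^0(B;\tH^\vee)$. Then $\dd\eta\in\Omega^1(B;H)$ represents $\pm m_{1,1}$. Form the algebra
\[
\hat\cK=\cK\otimes\Lambda^*(\eta_1,\ldots,\eta_s)\otimes\bQ[\zeta_1,\ldots,\zeta_s],\qquad\dd\eta_c=\zeta_c .
\]
The inclusion $\cK\subset\hat\cK$ is a quasi-isomorphism. Extend $\Phi$ by $\eta_c\mapsto y_c\otimes\eta$ and $\zeta_c\mapsto y_c\otimes\dd\eta$.

In $\hat\cK$, give weight $1$ to $\theta_a$, weight $-1$ to $\eta_c$, and weight $0$ to the other generators. The extended map is filtered. The differential of $\hat\cK$ raises the weight by one, so it vanishes on the associated graded. The induced algebra map $\hat\cK\to H^*(\Gamma;\operatorname{gr}\cL)$ fixes $\theta_a$ and $\eta_c$, and satisfies
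\[
[f]\mapsto m(f),\qquad\zeta_c\mapsto\pm m(x_0y_c),\qquad x_a\otimes y_c\mapsto\theta_a\eta_c\pm m(x_ay_c).
\]
The last formula holds because $\pi_!(\omega\otimes\omega)\in(H\otimes H)^\Gamma$ corresponds, up to sign, to the identity of $H$ under Poincar\'e duality. Now
\[
W\oplus x_0Y\oplus(V\otimes Y)=\bigoplus_{n\geq2}\Sym^n(\bQ x_0\oplus V\oplus Y).
\]
After a triangular change of generators, our map is thus the tensor product of the identity of $\Theta\otimes\Lambda^*(\eta_1,\ldots,\eta_s)$ with the map of Corollary~\ref{cor:Kaw} for $Z=V\oplus Y$.

If $g\geq2i+2d+5$, this map is bijective in coefficient degree $d$ and cohomological degrees at most $i+1$. The associated graded of the mapping cone then has no cohomology in degrees at most $i$. The same holds for the cone itself, which proves the first assertion.

\emph{Stabilisation.} Let $\mathcal A_{g,n}$ be the set of homotopy classes of restrictions to $P_n$ of admissible maps in genus $g$. It is a non-empty affine space. It is finite-dimensional, because $P_n$ and each $H^i(\Gamma;\cL_0)$ are finite-dimensional. Stabilisation is an algebra map on forms. It preserves $\cL_0$, the elements $\theta_a$ and $\iota_{a,c}$, and the classes $m(f)$. It therefore induces affine maps $\mathcal A_{g+1,n}\to\mathcal A_{g,n}$. A decreasing sequence of non-empty affine subspaces of a finite-dimensional space is eventually constant, so $\varprojlim_g\mathcal A_{g,n}\neq\emptyset$ for each $n$.

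We may thus choose admissible maps which commute with stabilisation up to homotopy. Homotopic maps on $P$ induce the same map on $H^*(\cK)$. Indeed, their $b$th tensor powers over $\Theta$ are homotopic, and $\Theta\otimes\Sym^bW$ is a direct summand of $P^{\otimes_\Theta b}$. The second assertion follows. Finally, $\Phi[x_0^{j+1}]$ has coefficient degree $0$ and represents $e_j$, which gives $A$-linearity.
\end{proof}

Since $H^*(\cK)=H^*(\fn;R)\otimes\Sym(V\otimes Y)$, this proves Theorem~\ref{B}.

\section{Stable twisted cohomology computations}\label{s:3}

\subsection{Schur functor systems}

For partitions $\alpha$ and $\gamma$ with $\alpha_1\leq r$ and $\gamma_1\leq s$, consider the complex
\[
C^q_{\alpha,\gamma}=\Hom_G(\Sch_{\alpha'}V\otimes\Sch_{\gamma'}Y,\ \Theta^q\otimes R),\qquad0\leq q\leq r,
\]
and let $\fN_{\alpha,\gamma}$ be its cohomology. The span of the $x_0^n$ has a $G$-stable complement in $W$, so each $C^q_{\alpha,\gamma}$ is a free $A$-module. The Cauchy formulas give
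\[
\cL=\bigoplus_{\lambda,\nu}\Sch_{\lambda'}V\otimes\Sch_{\nu'}Y\otimes\Sch_\lambda\tH\otimes\Sch_\nu\tH^\vee,\qquad\Sym(V\otimes Y)=\bigoplus_\kappa\Sch_{\kappa'}V\otimes\Sch_{\kappa'}Y .
\]
Take $r\geq\lambda_1$ and $s\geq\nu_1$. Passing to isotypic components in Theorem~\ref{thm:model}, we obtain an isomorphism of graded $A$-modules
\begin{equation}\label{eq:mixed}
\Hst^*(\Sch_\lambda\tH\otimes\Sch_\nu\tH^\vee)\cong\bigoplus_{\kappa,\alpha,\gamma}(\fN_{\alpha,\gamma})^{\oplus c^\lambda_{\kappa\alpha}c^\nu_{\kappa\gamma}},
\end{equation}
where the $c^\lambda_{\kappa\alpha}$ are Littlewood-Richardson coefficients. In particular $\Hst^*(\Sch_\lambda\tH)\cong\fN_{\lambda,\emptyset}$.

The action of $\fn$ on $R$ extends to $\GL(U)$, and $\fn$ is the nilradical of the parabolic subalgebra of $\mathfrak{gl}(U)$ which preserves the line $\bQ x_0$. Call a vector \emph{$q$-highest} if it is a highest weight vector for the ordered basis $(x_1,\ldots,x_q,x_0,x_{q+1},\ldots,x_r)$. In this case Kostant's theorem reads as follows.

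\begin{thm}[{\cite[Th.~5.14]{Kos}}]\label{thm:Kostant}
Let $\mu=(\mu_1,\ldots,\mu_{r+1})$ be a partition and $0\leq q\leq r$. Then $H^q(\fn;\Sch_\mu U)$ is the irreducible $\GL(V)$-module of highest weight
\[
(\mu_1+1,\ldots,\mu_q+1,\mu_{q+2},\ldots,\mu_{r+1}).
\]
Its highest weight vector is represented by $\theta_1\cdots\theta_q\,v$, where $v\in\Sch_\mu U$ is $q$-highest. In particular it has degree $\mu_{q+1}$ in $x_0$.
\end{thm}

Let $M^b_{\beta,\gamma}$ be the multiplicity space of $\Sch_{\beta'}U\otimes\Sch_{\gamma'}Y$ in $\Sym^bW$, so that $M^b_{\beta,\emptyset}=M^b_\beta$. It is finite-dimensional and vanishes for $2b>|\beta|+|\gamma|$. Given $q$, we may realise it as the space of vectors of $\Sym^bW$ which are $q$-highest of weight $\beta'$, and highest of weight $\gamma'$ for $\GL(Y)$.

\begin{thm}\label{thm:computation}
We have $\fN_{\alpha,\gamma}\cong\bigoplus_{k,b\geq0}M^b_{\alpha^{[k]},\gamma}$. The summand $(k,b)$ lies in $H^q(C_{\alpha,\gamma})$ for $q=\alpha_{k+1}$, and has cohomological degree
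\[
|\alpha|+|\gamma|+2k-\alpha_{k+1}-2b .
\]
Let $v$ belong to this summand, realised by $q$-highest vectors. If $\alpha_{k+j+2}=q$, then $e_j\cdot v$ is the projection of $[x_0^{j+1}]v\in\Sym^{b+1}W$ to the $\GL(U)$-isotypic component of type $(\alpha^{[k+j+1]})'$. Otherwise $e_j\cdot v=0$.

The torsion submodule of $\fN_{\alpha,\gamma}$ is the finite-dimensional direct summand $\bigoplus_{q>0}H^q(C_{\alpha,\gamma})$, which is the sum of the terms with $k<\ell(\alpha)$.
\end{thm}

\begin{proof}
Decompose $R$ under $\GL(U)\times\GL(Y)$. By Theorem~\ref{thm:Kostant}, $\Sch_\mu U$ contributes a copy of $\Sch_{\alpha'}V$ to $H^q$ exactly when
\[
\mu=(\alpha'_1-1,\ldots,\alpha'_q-1,\ k,\ \alpha'_{q+1},\ldots,\alpha'_r)
\]
for some $k\geq0$. With $\alpha'_0=\infty$ and $\alpha'_{r+1}=0$, this is a partition if and only if $\alpha'_q>k\geq\alpha'_{q+1}$, that is, $q=\alpha_{k+1}$. Its $j$th column then has $\alpha_j+1$ boxes for $j\leq k$ and $\alpha_{j+1}$ boxes for $j>k$. So $\mu'=\alpha^{[k]}$, which gives the decomposition.

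The cocycle $\theta_1\cdots\theta_q\,v$ has total degree $q+2(|\mu|+|\gamma|)-2b$ and coefficient degree $|\alpha|+|\gamma|$. Since $|\mu|=|\alpha|+k-q$, the difference is the stated cohomological degree.

The class $e_j\cdot v$ is represented by $\theta_1\cdots\theta_q\,[x_0^{j+1}]v$. Decompose $[x_0^{j+1}]v$ into $\GL(U)$-isotypic components. Each component gives a cocycle which is zero or highest of weight $\alpha'$ for $\GL(V)$, and which has degree $k+j+1$ in $x_0$. By the first paragraph, such a cocycle is exact unless $\alpha_{k+j+2}=q$ and the type is $(\alpha^{[k+j+1]})'$. In that case the component has the weight of the $q$-highest vectors of this type, so it is $q$-highest or zero. This proves the formula for the action.

Finally, $q>0$ if and only if $k<\ell(\alpha)$. So $\bigoplus_{q>0}H^q$ is finite-dimensional and graded, hence torsion. The complementary summand $H^0$ is contained in the free module $C^0_{\alpha,\gamma}$, so it is torsion-free.
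\end{proof}

\subsection{Generators and relations}\label{ss:presentation}

In this subsection $Y=0$. A \emph{filling} of a Young diagram assigns to each box a letter from some set $\{1,\ldots,b\}$, in such a way that every letter is used at least twice.

\begin{thm}\label{thm:presentation}
The vector space $\fF_\lambda=H^0(C_{\lambda,\emptyset})$ is spanned by the fillings $t$ of the diagrams $\lambda^{[k]}$ for $k\geq\ell(\lambda)$. A filling with $b$ letters has degree $|\lambda|+2k-2b$. A complete set of relations is the following.
\begin{enumerate}
\item Permuting the names of the letters does not change $t$.
\item A filling is alternating in the entries of each row.
\item Choose two rows and a set $J$ of boxes in the lower one. Then $t=\sum t'$, where $t'$ is obtained by exchanging the entries of $J$ with those of $|J|$ boxes of the upper row, keeping the order within both sets, and the sum is over all choices of these boxes.
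\end{enumerate}
The class $e_j$ acts by adding $j+1$ rows of length one, all filled with the new letter $b+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:computation}, $\fF_\lambda$ is the space of $0$-highest vectors of $R$ of weights $\mu=(\lambda^{[k]})'$ with $k\geq\ell(\lambda)$, and $e_j$ acts by multiplication by $[x_0^{j+1}]$.

Consider the polynomial ring $\Sym(U\otimes\bQ^b)$ on variables $x_a^{(u)}$, with $0\leq a\leq r$ and $1\leq u\leq b$. To a row with entries $u_1,\ldots,u_n$, attach the minor $\det(x_{a-1}^{(u_c)})_{1\leq a,c\leq n}$. To an arbitrary assignment $t$ of letters to the boxes of $\mu'$, attach the product $\Delta_t$ of the minors of its rows. The $\Delta_t$ span a copy of $\Sch_\mu\bQ^b$, and (2) and (3) are a complete set of linear relations among them; see \cite[\S8.1]{Ful}, where rows and columns are interchanged. They are $0$-highest of weight $\mu$, and by the Cauchy formula they span all such vectors.

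Relations (2) and (3) preserve the number of occurrences of each letter. The part of $\Sym(U\otimes\bQ^b)$ of degree at least two in each letter is $W^{\otimes b}$, whose coinvariants under permutations of the letters are $\Sym^bW$. Taking highest weight vectors commutes with taking these coinvariants, which accounts for (1). Adding the new rows multiplies $\Delta_t$ by $(x_0^{(b+1)})^{j+1}$, as required.
\end{proof}

Theorems~\ref{thm:computation} and \ref{thm:presentation} prove Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{C}]
For exterior powers take $r=1$. Then $R$ is the coordinate ring of the space of sequences of binary forms of degrees $2,3,\ldots$, and $D_1$ is the raising operator of $\mathfrak{sl}_2$. By Theorem~\ref{thm:model},
\[
\Hst^*(\Lambda^*\tH)\cong\ker D_1\oplus\theta_1\cdot(R/D_1R).
\]
The first summand is the part of even total degree, and is by definition the algebra of seminvariants. For $\lambda=(1^d)$, the conjugate of $\lambda^{[k]}$ is $(k,d)$ if $k\geq d$, and $(d-1,k)$ if $k<d$. The weight space of weight $(u,v)$ in $\Sym^bW$ has dimension $c_b(u,v)$. Hence $\Sch_{(u,v)}U$ occurs with multiplicity $c_b(u,v)-c_b(u+1,v-1)$, as in the Cayley-Sylvester formula. The dimension formula now follows from Theorem~\ref{A}.

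For $\lambda=(d)$, we have $\fT_\lambda=M_\emptyset=\bQ$ in degree $0$, spanned by $\theta^d$. For $k\geq1$, we have $\lambda^{[k]}=(d+1,1^{k-1})$. By (3), the order of the rows of length one is immaterial. Consider a filling whose first row has distinct letters, used $i_0+1,\ldots,i_d+1$ times in all, and whose other letters are used $j_1+1,\ldots,j_n+1$ times. Associate to it
\[
e_{j_1}\cdots e_{j_n}\otimes e_{i_0}\wedge\cdots\wedge e_{i_d}\in A\otimes\Lambda^{d+1}\cE .
\]
This identifies the quotient by the relations considered so far, and by (1) and (2), with $A\otimes\Lambda^{d+1}\cE$. An exchange between the first row and a row of length one is trivial if the letter of the latter occurs in the first row. The other such exchanges span the image of the Koszul differential. So $\fF_\lambda$ is the stated cokernel. The Koszul complex is the minimal free resolution of $\bQ$, and its truncation is that of $\fF_\lambda$, which gives the $\Tor$-groups.
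\end{proof}

\begin{eg}
The Poincar\'e polynomials of the torsion submodule of $\Hst^*(\Lambda^d\tH)$ for $d=1,\ldots,6$ are
\[
1,\quad0,\quad1+t^2,\quad t+t^3,\quad1+3t^2+4t^4+3t^6+t^8,\quad t+4t^3+5t^5+4t^7+2t^9 .
\]
The first five agree with the modules found in \cite{KS1} and \cite[Th.~D, Th.~E]{KS2}. For $d=6$, the summands $k=0,\ldots,5$ have dimensions $2,1,4,3,5,1$.
\end{eg}

\subsection{Freeness}\label{ss:freeness}

We use the following form of the acyclicity lemma.

\begin{lem}\label{lem:acyclic}
A bounded complex $Q$ of graded free $A$-modules with finite-dimensional total cohomology is acyclic.
\end{lem}

\begin{proof}
Suppose that $H^q(Q)$ is the lowest non-zero cohomology group. Let $K_n$ be the Koszul complex on $e_1,\ldots,e_n$, placed in degrees $-n,\ldots,0$. Then $H^{q-n}(K_n\otimes_AQ)$ is the subspace of $H^q(Q)$ killed by $e_1,\ldots,e_n$. It contains the top graded piece of $H^q(Q)$, so it is non-zero. But $K_n\otimes_AQ$ is quasi-isomorphic to $Q/(e_1,\ldots,e_n)Q$, which vanishes in degree $q-n$ for large $n$.
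\end{proof}

\begin{prop}\label{prop:free}
Write $\fN_{\alpha,\gamma}=\fT\oplus\fF$, where $\fT$ is the torsion submodule and $\fF=H^0(C_{\alpha,\gamma})$. If $\fT=0$, then $\fF$ is free. Otherwise $\Tor_j^A(\bQ,\fT)$ and $\Tor_j^A(\bQ,\fF)$ are non-zero for all $j\geq0$.
\end{prop}

\begin{proof}
Put $C=C_{\alpha,\gamma}$. If $\fT=0$, the sequence $0\to\fF\to C^0\to\cdots\to C^r\to0$ is exact. It splits, since the $C^q$ are free. So $\fF$ is projective, graded and bounded below, hence free.

If one of the $\Tor$-groups vanishes, then the minimal free resolution of $\fT$ or of $\fF$ is finite. In the first case, apply Lemma~\ref{lem:acyclic} to this resolution. In the second, apply it to the complex obtained by splicing the resolution with $C$. In both cases the cohomology is $\fT$, so $\fT=0$.
\end{proof}

\begin{lem}\label{lem:three}
If $\ell(\beta)\leq3$, then $M_\beta\neq0$ if and only if $\beta=(a,a)$ with $a\geq0$, or $\beta=(a,a,1)$ with $a\geq1$.
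\end{lem}

\begin{proof}
We look for the constituents of $\bigotimes_{n\geq2}\Sym(\Sym^nU)$ with at most three columns. A constituent of a tensor product of Schur functors contains the diagram of each factor, so only $n=2,3$ contribute.

By Pieri's rule, the only constituent of $(\Sym^3U)^{\otimes j}$ with at most three columns is $(3^j)$, and it occurs once. Its highest weight vector is the cube of a $j\times j$ determinant, which is alternating in the factors. So it occurs in $\Sym^j(\Sym^3U)$ only for $j\leq1$.

The constituents of $\Sym(\Sym^2U)$ are the partitions with even rows, and those with at most three columns are the $(2^a)$. They give $\beta=(a,a)$. Tensoring with $\Sym^3U$ adds one box to each of the three columns, which gives $\beta=(a+1,a+1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The first two assertions follow from Theorem~\ref{thm:computation} and Proposition~\ref{prop:free}. For $\ell(\lambda)\leq4$, the partitions $\lambda^{[k]}$ with $k<\ell(\lambda)$ are:
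\[
\begin{array}{c|l}
\ell(\lambda)&\lambda^{[0]},\ \lambda^{[1]},\ \ldots\\\hline
1&\emptyset\\
2&(\lambda_2),\ (\lambda_1+1)\\
3&(\lambda_2,\lambda_3),\ (\lambda_1+1,\lambda_3),\ (\lambda_1+1,\lambda_2+1)\\
4&(\lambda_2,\lambda_3,\lambda_4),\ (\lambda_1+1,\lambda_3,\lambda_4),\ (\lambda_1+1,\lambda_2+1,\lambda_4),\ (\lambda_1+1,\lambda_2+1,\lambda_3+1).
\end{array}
\]
Lemma~\ref{lem:three} gives (1)--(3). For a hook with $n\geq2$, we have $\lambda^{[0]}=(1^n)$ and $M^1_{(1^n)}\neq0$. Together with (1), this gives (4).

By \eqref{eq:mixed} and Proposition~\ref{prop:free}, the module $\Hst^*(\tH^{\otimes n}\otimes(\tH^\vee)^{\otimes n'})$ is free if and only if it is torsion-free. There is no torsion for $n=0$. For $n\geq1$ and $n'\neq1$, the summand $\fN_{(n),(1^{n'})}$ has the torsion $\bigoplus_bM^b_{\emptyset,(1^{n'})}$, which is non-zero because $\Sym^{n'}Y$ occurs in $R$. For $n\geq2$ and $n'=1$, the summand $\fN_{(n-1),\emptyset}$ has torsion. For $n=n'=1$, the summands are $\fN_{\emptyset,\emptyset}=A$ and $\fN_{(1),(1)}$. The torsion of the latter is $\bigoplus_bM^b_{\emptyset,(1)}$, which vanishes because $W$ has no linear part.
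\end{proof}

\begin{prop}\label{prop:universal}
Let $\beta$ be a non-empty partition and $\lambda=(a,\beta_1,\beta_2,\ldots)$ with $a\geq2|\beta|$. Then $\fT_\lambda\cong M_\beta$.
\end{prop}

\begin{proof}
We have $\lambda^{[0]}=\beta$. If $M^b_\sigma\neq0$, then $\sigma_1\leq b\leq|\sigma|/2$, the first inequality by Pieri's rule. For $1\leq k\leq\ell(\beta)$, the partition $\lambda^{[k]}$ has $a+1$ boxes in its first row and at most $|\beta|+k-1<a$ other boxes. Hence $M_{\lambda^{[k]}}=0$.
\end{proof}

\subsection{Coefficients in prime characteristic}\label{ss:modp}

By \cite{MW}, $A_p$ is the cohomology of a component of the infinite loop space of the Thom spectrum $\mathbb{CP}^\infty_{-1}$. It is therefore a connected Hopf algebra of finite type. The class $e_i$ is the cohomology suspension of $e^{i+1}u$, where $u$ is the Thom class in degree $-2$, so it is primitive. Galatius, Madsen and Tillmann \cite[\S1]{GMT} prove that
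\begin{equation}\label{eq:GMT}
e_i=0\text{ in }A_p\quad\Longleftrightarrow\quad(p-1)\mid(i+1).
\end{equation}
For odd $p$, the total Steenrod power of $e^{i+1}u$ is $e^{i+1}u(1+e^{p-1})^i$. This gives the standard relation $e_i^p=\mathcal P^ie_i=e_{pi}$. It also holds for $p=2$, where both sides vanish.

\begin{lem}\label{lem:hopf}
The classes $e_i$, $i\in I_p$, generate a polynomial subalgebra $A'\subset A_p$, and $A_p$ is free over $A'$.
\end{lem}

\begin{proof}
Consider the map of Hopf algebras $\bF_p[t_i;\,i\in I_p]\to A_p$ sending the primitive generator $t_i$ to $e_i$. The primitives of the source are spanned by the $t_i^{p^k}$. Their images $e_{p^ki}$ have distinct degrees, and are non-zero by \eqref{eq:GMT} since $p^ki\equiv i\pmod{p-1}$. A map of connected Hopf algebras which is injective on primitives is injective, and a connected Hopf algebra is free over a Hopf subalgebra \cite[Prop.~3.9, Th.~4.4]{MM}.
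\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
\emph{The long exact sequence.} The natural map $\bigoplus_jH^*(\Gamma;N)\,m_{j,1}\to H^*(\Gamma;N\otimes H_\bZ)$ is stably bijective for $N=\bZ$, by Theorem~\ref{thm:Kaw}. By the Bockstein sequence and the five lemma, it is stably bijective for $N=\bF_p$. By Lemma~\ref{lem:euler}, we obtain an exact sequence of $A_p$-modules
\begin{equation}\label{eq:modp}
0\to(\operatorname{coker}\delta)\,\theta\to\Hst^*(\tH_{\bF_p})\to\ker\delta\to0,
\end{equation}
where $\delta\colon\bigoplus_{j\geq1}A_p\,m_{j,1}\to A_p$ sends $m_{j,1}$ to $e_j$.

Let $j\notin I_p$. If $(p-1)\mid(j+1)$, put $n_j=m_{j,1}$. Otherwise $j=p^ki$ with $k\geq1$ and $i\in I_p$, and we put $n_j=m_{j,1}-e_i^{p^k-1}m_{i,1}$. In both cases $\delta n_j=0$. The $n_j$, together with the $m_{i,1}$ for $i\in I_p$, form a basis of the source of $\delta$. By Lemma~\ref{lem:hopf}, the Koszul resolution of $\bF_p$ over $A'$ remains exact after tensoring with $A_p$. Hence
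\[
\operatorname{coker}\delta=A_p/(e_i;\,i\in I_p),\qquad\ker\delta=\fM_p\oplus\bigoplus_{j\notin I_p}A_p\,n_j,
\]
with $M_{i,j}=e_im_{j,1}-e_jm_{i,1}$.

\emph{The splitting.} To split \eqref{eq:modp}, we must lift the $M_{i,j}$ to classes satisfying \eqref{eq:KS}. We work with normalised cochains of $\Gamma_{g,1}$. Lift a cocycle representing $m_{i,1}$ to a cochain $\tilde m_i$ with values in $\tH_{\bF_p}$. Then $\dd\tilde m_i=z_i\theta$ for a cocycle $z_i$ representing $e_i$. Let $u_{ij}=\pm z_i\cup_1z_j$, with the sign chosen so that $\dd u_{ij}=z_iz_j-z_jz_i$. Then
\[
\tilde M_{i,j}=z_i\tilde m_j-z_j\tilde m_i-u_{ij}\theta
\]
is a cocycle lifting $M_{i,j}$. Expanding gives
\[
z_i\tilde M_{j,k}-z_j\tilde M_{i,k}+z_k\tilde M_{i,j}=\dd\bigl(u_{ij}\tilde m_k-u_{ik}\tilde m_j+u_{jk}\tilde m_i\bigr)+\xi\theta,
\]
where
\[
\xi=(u_{ij}z_k-z_ku_{ij})-(u_{ik}z_j-z_ju_{ik})+(u_{jk}z_i-z_iu_{jk}).
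\]
This formula for $\xi$ is natural and trilinear in three arbitrary cocycles $z_i,z_j,z_k$. By the Jacobi identity it defines a cocycle, of degree $2(i+j+k)-1$. Normalised $n$-cocycles are represented by the simplicial set $K(\bF_p,n)$. By trilinearity, $\xi$ is therefore pulled back from a cocycle on
\[
K(\bF_p,2i)\wedge K(\bF_p,2j)\wedge K(\bF_p,2k).
\]
This space has no reduced cohomology below degree $2(i+j+k)$, so $\xi$ is a coboundary. The classes of the $\tilde M_{i,j}$ thus satisfy \eqref{eq:KS}.

Taking $g$ large shows the following for each $n$: the set of stable lifts of the $M_{i,j}$ of degree at most $n$, satisfying the relations of degree at most $n$, is non-empty. These sets are finite, so their inverse limit is non-empty. Hence \eqref{eq:modp} splits.

\emph{Freeness.} The set $I_2$ is empty, so the module is free for $p=2$. For odd $p$ we have $2\in I_p$. The class $e_2$ is then not a zero divisor in $A_p$, by Lemma~\ref{lem:hopf}, but it annihilates $\theta\neq0$.
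\end{proof}

\begin{thebibliography}{NPPS20}
\small
\bibitem[Ful97]{Ful} W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.
\bibitem[Gal04]{Gal} S.~Galatius, \emph{Mod $p$ homology of the stable mapping class group}, Topology 43 (2004), 1105--1132.
\bibitem[GMT06]{GMT} S.~Galatius, I.~Madsen and U.~Tillmann, \emph{Divisibility of the stable Miller-Morita-Mumford classes}, J. Amer. Math. Soc. 19 (2006), 759--779.
\bibitem[Hal83]{Hal} S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc. Math. France 9--10 (1983).
\bibitem[Har85]{Har} J.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.
\bibitem[Iva93]{Iva} N.~Ivanov, \emph{On the homology stability for Teichm\"uller modular groups: closed surfaces and twisted coefficients}, Contemp. Math. 150 (1993), 149--194.
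\bibitem[Kaw98]{Kaw98} N.~Kawazumi, \emph{A generalization of the Morita-Mumford classes to extended mapping class groups for surfaces}, Invent. Math. 131 (1998), 137--149.
\bibitem[Kaw08]{Kaw08} N.~Kawazumi, \emph{On the stable cohomology algebra of extended mapping class groups for surfaces}, Adv. Stud. Pure Math. 52 (2008), 383--400.
\bibitem[Kaw26]{Kaw26} N.~Kawazumi, \emph{$\mathbb K$-framings and $\mathbb K$-quadratic forms on surfaces}, arXiv:2604.27531.
\bibitem[Kos61]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem[KR20]{KRW} A.~Kupers and O.~Randal-Williams, \emph{On the cohomology of Torelli groups}, Forum Math. Pi 8 (2020), e7.
\bibitem[KS22]{KS1} N.~Kawazumi and A.~Souli\'e, \emph{Stable twisted cohomology of the mapping class groups in the unit tangent bundle homology}, arXiv:2211.02793, version of August 2024.
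\bibitem[KS23]{KS2} N.~Kawazumi and A.~Souli\'e, \emph{Stable twisted cohomology of the mapping class groups in the exterior powers of the unit tangent bundle homology}, arXiv:2311.01791.
\bibitem[Loo96]{Loo} E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. 5 (1996), 135--150.
\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[MM65]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.
\bibitem[MW07]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.
\bibitem[NPPS20]{NPPS} S.~Narayanan, D.~Paul, A.~Prasad and S.~Srivastava, \emph{Character polynomials and the restriction problem}, arXiv:2001.04112.
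\bibitem[Ran18]{RW} O.~Randal-Williams, \emph{Cohomology of automorphism groups of free groups with twisted coefficients}, Selecta Math. 24 (2018), 1453--1478.
\bibitem[RW17]{RWW} O.~Randal-Williams and N.~Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. 318 (2017), 534--626.
\bibitem[Tra92]{Tra} R.~Trapp, \emph{A linear representation of the mapping class group $\mathcal M$ and the theory of winding numbers}, Topology Appl. 43 (1992), 47--64.
\end{thebibliography}

\end{document}
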